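\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,esint,enumerate,hyperref}
\usepackage[a4paper,margin=2.8truecm]{geometry}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\def\eps{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\Reg{\mathrm{Reg}}
\def\Sing{\mathrm{Sing}}
\def\ind{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title[Open and regular optimal shapes]{Open and regular optimal shapes\\ for a control problem with sign-changing data}
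\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize $\int g\,u_\O$ under a volume constraint, where $u_\O$ solves the Dirichlet problem $-\Delta u=f$ in $\O$ and both $f$ and $g$ may change sign. Buttazzo and Velichkov proved that a quasi-open optimal set exists. We show that an open one exists when $f,g\in L^2\cap L^p$ with $p>d/2$, and that this exponent is sharp. For bounded data and a nonzero Lagrange multiplier, the optimal set consists of two phases whose free boundaries are $C^{1,\alpha}$ in dimensions two and three, and $C^{1,\alpha}$ outside a set of dimension at most $d-4$ in general. When the multiplier vanishes, nothing beyond openness is true.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about shape optimization problems
$$\min\big\{F(\O)\ :\ \O\in\A\big\}$$
whose cost depends linearly on the solution of a Dirichlet problem in $\O$. When $F$ decreases under inclusion, the theorem of Buttazzo and Dal Maso \cite{bdm} provides a quasi-open minimizer. Buttazzo and Velichkov \cite{bv} showed that for linear costs monotonicity is not needed. Their optimal set is again only quasi-open, and they asked whether its regularity can be deduced from minimality. We answer this question with no assumption on the signs of the data. These data are:
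\begin{itemize}
\item a bounded connected open set $D\subset\R^d$, $d\ge2$, with $|D|>1$;
\item two functions $f,g\in L^p(D)$, where $2\le p\le\infty$.
\end{itemize}
The admissible class is
$$\A=\big\{\O\subset D\ :\ \O\hbox{ quasi-open},\ |\O|\le1\big\}.$$

\subsection{Statement of the problem and main results}

The state $u_\O$ and the adjoint state $v_\O$ of a quasi-open set $\O$ are defined by
$$-\Delta u_\O=f,\qquad-\Delta v_\O=-g\quad\hbox{in }\O,\qquad u_\O,v_\O\in H^1_0(\O),$$
and the problem is
\be\label{minpb}
\min\Big\{\int_D g\,u_\O\,dx\ :\ \O\in\A\Big\}.
\ee
A solution may contain parts that play no role in the cost. We call a solution $\O$ {\it reduced} if $u_\O v_\O>0$ quasi everywhere in $\O$. Our first result strengthens Theorem 1.1 of \cite{bv}.

\begin{theo}\label{t:open}
Let $f,g\in L^p(D)$ with $p\ge2$ and $p>d/2$. Then problem \eqref{minpb} has an open solution. More precisely, up to sets of zero capacity, every solution contains a reduced solution, and every reduced solution $\O$ is open. The product $u_\O v_\O$ is continuous in $D$.
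\end{theo}

For $d=2,3$ the hypothesis is just that of \cite{bv}, namely $f,g\in L^2(D)$. For $d\ge4$ the theorem fails when $p=d/2$ (Example \ref{ex:sharp}).

A nonempty solution $\O$ has a Lagrange multiplier $\Lambda\ge0$, characterized by
\be\label{mult}
\frac{d}{dt}\Big|_{t=0}\int_D g\,u_{(Id+t\xi)(\O)}\,dx=-\Lambda\int_\O\dive\xi\,dx\qquad\hbox{for every }\xi\in C^\infty_c(D;\R^d).
\ee
Without a condition on $\Lambda$ there is no regularity theory: every open set $\omega\Subset D$ of measure one is the essentially unique solution for some smooth data (Example \ref{ex:any}). Our second result shows that $\Lambda=0$ is the only obstruction. We denote by $d^*$ the first dimension in which the one-phase Alt--Caffarelli functional has a non-flat homogeneous minimizer. One has $5\le d^*\le7$ by \cite{js,dj}, and $d^*=7$ by the recent preprint \cite{oa}; see also \cite{fr}.

\begin{theo}\label{t:reg}
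Let $f,g\in L^\infty(D)$, and let $\O$ be a nonempty reduced solution of \eqref{minpb} with $\Lambda>0$. Then, up to sets of zero capacity, $\O$ is the union of two disjoint open sets $\O_\pm=\{\pm u_\O>0\}=\{\pm v_\O>0\}$ such that
$$D\cap\partial\O_\pm=\Reg_\pm\cup\Sing_\pm\cup\Sigma_\pm,$$
with the following properties. Here $u_\pm,v_\pm$ are the positive and negative parts of $u_\O,v_\O$.
\begin{enumerate}[(i)]
\item Near each point of $\Reg_\pm$, the set $\O_\pm$ is the epigraph of a $C^{1,\alpha}$ function for some $\alpha>0$. Every point of $D\cap\partial\O_+\cap\partial\O_-$ belongs to $\Reg_+\cap\Reg_-$, and there
$$|\nabla u_+||\nabla v_+|=|\nabla u_-||\nabla v_-|\ge\Lambda.$$
At the other points of $\Reg_\pm$ we have $|\nabla u_\pm||\nabla v_\pm|=\Lambda$.
\item $\Sing_\pm$ is empty if $d<d^*$, and has Hausdorff dimension at most $d-d^*$ otherwise.
\item $\Sigma_\pm$ is closed in $D$. It is empty if $d\le3$, and has Hausdorff dimension at most $d-4$ otherwise. The states are locally Lipschitz in $D\setminus(\Sigma_+\cup\Sigma_-)$.
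\item $\HH^{d-1}(D\cap\partial\O_+)+\HH^{d-1}(D\cap\partial\O_-)\le\big(\|f\|_{L^1}\|g\|_{L^1}/\Lambda\big)^{1/2}$.
\end{enumerate}
\end{theo}

In particular, in dimensions two and three both phases have $C^{1,\alpha}$ boundary everywhere in $D$. We also obtain the following facts.
\begin{itemize}
\item If lowering the volume bound raises the minimum to first order, then {\it every} solution agrees almost everywhere with a set as in Theorem \ref{t:reg}. This covers the problem with a volume penalization (Remark \ref{r:every}).
\item If $f\ge0\ge g$, then $\Lambda>0$ automatically and $\Sigma_\pm=\emptyset$ in every dimension (Proposition \ref{p:sign}).
\item Both theorems apply to the averaged cost with a random right-hand side considered in \cite{bv}. As observed there, that problem is \eqref{minpb} with $f$ replaced by its barycenter.
\end{itemize}
We do not know whether the bound $d-4$ is attained, and we do not study the contact of $\O$ with $\partial D$.

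\subsection{Earlier work and main ideas}

Regularity is obtained in \cite{bv} when $f\ge0$ and $|\O|<1$, through an obstacle problem. The later results concern the penalized problem with data of constant sign. Buttazzo, Maiale and Velichkov \cite{bmv} proved openness when $0\le f\le-Cg$, and finiteness of the perimeter when $f\ge0$. The closest result is due to Buttazzo, Maiale, Mazzoleni, Tortone and Velichkov \cite{bmmtv}. Using \cite{mtv}, they proved regularity outside a set whose codimension is the critical dimension for stable cones, assuming $f,g\in C^2$ and $0\le-C_1g\le f\le-C_2g$. They also treat a variable volume weight and higher regularity, which we do not. When $g$ is a negative multiple of $f$, the penalized problem is a two-phase Bernoulli problem, for which we refer to De Philippis, Spolaor and Velichkov \cite{dsv}.

The openness and regularity results of \cite{bmv,bmmtv} start from a comparison between $u_\O$ and $v_\O$ given by the maximum principle. No such comparison is available here, so we estimate the product $u_\O v_\O$ instead. Two-sided bounds on the product lead to a boundary Harnack principle, except at points where one state vanishes quadratically and the other does not vanish. These points form the sets $\Sigma_\pm$, and we control them by a second order argument.

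Several of our tools are borrowed. The relaxation is that of \cite{bv}, and the treatment of the volume constraint is in the spirit of \cite{bhp}. The idea of obtaining Harnack chains from the Alt--Caffarelli--Friedman formula, and of then reducing two states to one, is due to Aguilera, Caffarelli and Spruck \cite{acs}. Boundary Harnack principles with a right-hand side go back to \cite{as}. The last step of Section \ref{s:reg} follows \cite{dsv}.

\subsection{Organization of the paper}

Section \ref{s:prel} collects standard facts, and Theorem \ref{t:open} is proved in Section \ref{s:open}. In Section \ref{s:comp} we compare the two states, and in Section \ref{s:reg} we study the free boundary where they are comparable. Section \ref{s:deg} treats the remaining points and completes the proof of Theorem \ref{t:reg}. Section \ref{s:ex} contains the case of constant signs and the examples.

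\section{Quasi-open sets, capacitary measures and nonnegative states}\label{s:prel}

We refer to \cite{bubu,vbook} for the background. From now on $p>d/2$, and we set
$$h=-g,\qquad\beta=2-d/p\in(0,2],\qquad\E(A)=\int h\,u_A=\int f\,v_A=\int\nabla u_A\cdot\nabla v_A.$$
Thus \eqref{minpb} consists in {\it maximizing} $\E$. We may assume $\|f\|_{L^p},\|h\|_{L^p}\le1$. We write $\|\cdot\|$ for the $L^2$ norm, and $B_r=B_r(x)$ when the center is understood. The cut-off $\eta_r$ equals $1$ on $\overline B_r$, is supported in $B_{2r}$, and satisfies $0\le\eta_r\le1$ and $|\nabla\eta_r|\le2/r$.

\subsection{The resolvent}

For a quasi-open set $A\subset D$ and $\phi\in H^{-1}(D)$, let $R_A\phi\in H^1_0(A)$ solve $-\Delta z=\phi$ in $A$. If $\phi\ge0$, then $R_A\phi$ is nonnegative and increases with $A$. For $\phi\in L^p$ we have $|R_A\phi|\le R_D|\phi|\le C\|\phi\|_{L^p}$. If $A$ and $A'$ are disjoint, then $H^1_0(A\cup A')=H^1_0(A)\oplus H^1_0(A')$, so that $\E(A\cup A')=\E(A)+\E(A')$.

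If $A\subset A'$, then $R_A\phi$ is the orthogonal projection of $R_{A'}\phi$ on $H^1_0(A)$. Hence
\be\label{diff}
\E(A')-\E(A)=\int\nabla(u_{A'}-u_A)\cdot\nabla(v_{A'}-v_A).
\ee
For the same reason, if $z=R_A\phi$ and $\eta$ is a cut-off equal to $1$ on $\overline B_r$, then
\be\label{cut}
\|\nabla(z-R_{A\setminus\overline B_r}\phi)\|^2\le\|\nabla(\eta z)\|^2=\int\big(|\nabla\eta|^2z^2+\eta^2z\phi\big).
\ee
Since points have zero capacity, the left-hand side tends to zero with $r$, uniformly in $x$, in $A$ and in $\|\phi\|_{L^p}\le1$.

\subsection{Capacitary measures}

For a capacitary measure $\mu$, let $R_\mu$ be the resolvent of $-\Delta+\mu$ on $H^1_0(D)\cap L^2(\mu)$. Set $\O_\mu=\{R_\mu1>0\}$ and $\E(\mu)=\int hR_\mu f$. A quasi-open set $A$ corresponds to the measure $I_A$, which is zero on $A$ and infinite outside. The capacitary measures form a compact metric space for the $\gamma$-convergence, along which $R_\mu\phi$ converges weakly in $H^1_0(D)$. In particular $\E(\mu)$ is continuous and $|\O_\mu|$ is lower semicontinuous. If $\mu(\O_\mu)=0$, then $R_\mu=R_{\O_\mu}$.

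\subsection{Nonnegative states}

Let $z=R_A\phi$ with $\|\phi\|_{L^p}\le1$, and suppose that $z>0$ q.e.\ in $A$. Then
$$\mu_z:=\Delta z+\phi\ind_A$$
is a nonnegative measure on $\R^d$ of mass $\int_A\phi$. It belongs to $H^{-1}$ and does not charge $A$. Up to a continuous potential, $z$ is subharmonic. We always use its upper semicontinuous representative, for which every point is a Lebesgue point. Set
$$M_z(r)=M_z(x,r)=\fint_{\partial B_r}z,\qquad S_z(r)=S_z(x,r)=r^\beta+\sup_{B_r}z,$$
and $M_z(0)=z(x)$. For $0\le s<r\le1$ we have
\be\label{jensen}
M_z(r)-M_z(s)=\int_s^r\frac{\mu_z(B_t)-\int_{A\cap B_t}\phi}{\HH^{d-1}(\partial B_t)}\,dt=\int_s^r\frac{\mu_z(B_t)}{\HH^{d-1}(\partial B_t)}\,dt+O(r^\beta).
\ee
In particular $\mu_z(B_r)\le Cr^{d-2}$. The mean value inequality gives
\begin{gather}
\sup_{B_{r/2}}z\le C\min\Big\{M_z(r),\fint_{B_r}z\Big\}+Cr^\beta,\label{mean}\\
\sup_{B_{r/2}}z\le(1-c\theta)\sup_{B_{2r}}z+Cr^\beta\qquad\hbox{if }|B_r\cap\{z=0\}|\ge\theta|B_r|.\label{growth}
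\end{gather}
These two estimates use only $z\ge0$ and $\Delta z\ge-|\phi|$. Finally, by \eqref{cut},
\be\label{cacc}
\|\nabla(\eta_rz)\|^2\le Cr^{d-2}S_z(2r)^2,\qquad\|\nabla(\eta_rz)\|^2\le C\frac{|A\cap B_{2r}|}{r^2}S_z(2r)^2\quad\hbox{if }p=\infty.
\ee

\section{Existence of open optimal shapes}\label{s:open}

\subsection{Reduced solutions}

\begin{prop}\label{p:reduced}
Problem \eqref{minpb} has a solution, and every solution contains a reduced one. Every solution maximizes $\E$ also among the capacitary measures with $|\O_\mu|\le1$.
\end{prop}

\begin{proof}
Let $\O_0\subset D$ be quasi-open. The measures with $R_\mu1\in H^1_0(\O_0)$ and $|\O_\mu|\le1$ form a compact class. Among the maximizers of $\E$ in this class, choose $\mu$ with least $\int R_\mu1$, and set $u=R_\mu f$, $v=R_\mu h$.

The measure $\mu'=\mu+I_{\{u\ne0\}}$ has the same state $u$, so it is a maximizer. Since $R_{\mu'}1\le R_\mu1$, equality holds. Hence $u\ne0$ q.e.\ in $\O_\mu$, and in the same way $v\ne0$ q.e.\ in $\O_\mu$.

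For bounded $\phi\ge0$, the derivative of $\E(\mu+t\phi\,dx)$ at $t=0^+$ is $-\int\phi\,uv$. Thus $uv\ge0$ a.e., and by quasi-continuity $uv>0$ q.e.\ in $\O_\mu$. The derivative of $\E((1-t)\mu)$ at $t=0^+$ is $\int uv\,d\mu$, and it must be nonpositive. Hence $\mu(\O_\mu)=0$, and $\mu$ corresponds to the set $\O_\mu$. We conclude by taking first $\O_0=D$, and then $\O_0$ equal to a given solution.
\end{proof}

From now on $\O$ is a nonempty reduced solution, and $\O_\pm$, $u_\pm$, $v_\pm$ are defined as in Theorem \ref{t:reg}. Then
$$u_\pm=R_{\O_\pm}(\pm f),\qquad v_\pm=R_{\O_\pm}(\pm h)$$
are nonnegative states, and we write $U_\pm=S_{u_\pm}$, $V_\pm=S_{v_\pm}$. The setting is symmetric under the exchange of the two phases, and under the exchange of $u$ and $v$. We use both symmetries without comment. Constants may depend on $\O$.

\subsection{The Lagrange multiplier}

Let $\zeta\in C^\infty_c(D;\R^d)$ with $\tau=\|\zeta\|_{C^1}$ small, and let $\Phi=Id+\zeta$. For $a,b\in H^1_0(D)$ set
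$$\LL_\zeta(a,b)=\int\Big(h\,a\circ\Phi^{-1}+f\,b\circ\Phi^{-1}-\nabla(a\circ\Phi^{-1})\cdot\nabla(b\circ\Phi^{-1})\Big).$$
Change variables in the last term, and use $\|a\circ\Phi^{-1}-a\|\le C\tau\|\nabla a\|$ in the first two. This shows that $\LL_\zeta-\LL_0$ and its Lipschitz constant are $O(\tau)$ on bounded sets. The critical point of $\LL_\zeta$ on $H^1_0(A)^2$ is $(u_{\Phi(A)}\circ\Phi,v_{\Phi(A)}\circ\Phi)$. It lies at distance $O(\tau)$ from $(u_A,v_A)$, and the critical value is $\E(\Phi(A))$. Therefore, uniformly in $A$,
\be\label{lagr}
\E(\Phi(A))-\E(A)=(\LL_\zeta-\LL_0)(u_A,v_A)+O(\tau^2).
\ee
For fixed $A$ the right-hand side is $\delta\E(A)[\zeta]+o(\tau)$, where
\be\label{first}
\delta\E(A)[\zeta]=\int\Big((D\zeta+D\zeta^T-\dive\zeta\,Id)\nabla u_A\cdot\nabla v_A-h\,\zeta\cdot\nabla u_A-f\,\zeta\cdot\nabla v_A\Big).
\ee

Since $D$ is connected and $0<|\O|<|D|$, there is $\xi_0\in C^\infty_c(D;\R^d)$ with $\int_\O\dive\xi_0=1$. If $\int_\O\dive\xi=0$, there is $s(t)=O(t^2)$ such that
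\be\label{psit}
\Psi_t=Id+t\xi+s(t)\xi_0\qquad\hbox{satisfies}\qquad|\Psi_t(\O)|=|\O|.
\ee
By optimality $\delta\E(\O)[\xi]=0$. This proves \eqref{mult} with $\Lambda=\delta\E(\O)[\xi_0]$. Testing with $t\xi_0$ shows that $\Lambda\ge0$, and that $\Lambda=0$ if $|\O|<1$.

\begin{lemma}\label{l:vol}
Let $A\subset D$ be quasi-open with $|A\triangle\O|$ small, and set $s=|A|-|\O|$. Then
\be\label{crude}
\E(A)-\E(\O)\le Cs^+.
\ee
If $p=\infty$, then also
\begin{gather}
\big|\E((Id+\zeta)(\O))-\E(\O)-\delta\E(\O)[\zeta]\big|\le C\tau^2|\log\tau|,\label{second}\\
\E(A)-\E(\O)\le\Lambda s+C|s|\Big(\|\nabla(u_A-u_\O)\|+\|\nabla(v_A-v_\O)\|+|A\triangle\O|^{1/2}\Big).\label{fine}
\end{gather}
\end{lemma}

\begin{proof}
There is $t=-s\,(1+O(|A\triangle\O|))$ such that $A_t=(Id+t\xi_0)(A)$ has measure $|\O|$. Then $\E(A_t)\le\E(\O)$. Together with \eqref{lagr} this gives \eqref{crude} for $s>0$. For $s\le0$ the set $A$ is itself admissible.

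Let $p=\infty$ and $u=u_\O$. To prove \eqref{second} it suffices to estimate $u\circ\Phi^{-1}-u+\zeta\cdot\nabla u$ in $L^1$, the term with $v_\O$ being analogous. Let $u_\tau$ be a radial mollification of $u$ at scale $\tau$. Since $u$ is the Newtonian potential of a finite measure, the corresponding bounds on the kernel give
$$\|\nabla(u-u_\tau)\|_{L^1}\le C\tau,\qquad\|D^2u_\tau\|_{L^1}\le C|\log\tau|.$$
Expanding $u-u_\tau$ to first order and $u_\tau$ to second order, we get the bound $C\tau^2|\log\tau|$.

Finally, subtracting \eqref{lagr} for $\O$ from \eqref{lagr} for $A$, and using \eqref{second}, we obtain
$$\E(A_t)-\E(A)=\Lambda t+O\big(t^2|\log|t||\big)+|t|\,O\big(\|\nabla(u_A-u_\O)\|+\|\nabla(v_A-v_\O)\|\big).$$
This gives \eqref{fine}.
\end{proof}

\begin{rema}\label{r:every}
Let $e(s)$ be the maximum of $\E$ under the constraint $|A|\le s$. The sets $(Id-t\xi_0)(\O)$ give $e(1)-e(1-t)\le\Lambda t+o(t)$. Suppose that $\limsup_{t\downarrow0}(e(1)-e(1-t))/t>0$. Then every reduced solution has $\Lambda>0$ and measure one, so every solution agrees a.e.\ with a reduced one. The value $1$ of the volume bound plays no role. If $\O_0$ minimizes $\int gu_A+\ell|A|$ with $\ell>0$, and $0<|\O_0|<|D|$, then $\O_0$ solves the problem with volume bound $|\O_0|$, and the condition above holds.
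\end{rema}

\subsection{Continuity of the product of the states}

In the local estimates below, $x$ ranges in a compact subset of $D$ and $r\le r_0$. The radius $r_0$ and the constants may depend on that subset. From now on we write $u,v,U,V$ for $u_+,v_+,U_+,V_+$.

\begin{lemma}\label{l:out}
Let $B=B_r(x)$, $E=B\setminus\O_+$ and $I=\int R_B\mu_u\,d\mu_v=\int R_B\mu_v\,d\mu_u$. Then
\begin{gather}
\big(cM_u(r)-Cr^\beta\big)\mu_v(B_{r/2})\le I\le\E(\O_+\cup B)-\E(\O_+)+C\int_E(|f|+|h|),\label{out1}\\
\E(\O_+\cup B)-\E(\O_+)\le C|E|+\|\nabla(\eta_ru_-)\|\,\|\nabla(\eta_rv_-)\|.\label{out2}
\end{gather}
The last term in \eqref{out1} can be dropped if $f,h\ge0$.
\end{lemma}

\begin{proof}
Let $H$ be the harmonic function in $B$ with the trace of $u$. Then
\be\label{RB}
0\le R_B\mu_u=H-u+R_B(f\ind_{\O_+})\qquad\hbox{in }B.
\ee
We have $H\ge cM_u(r)$ in $B_{r/2}$, $|R_B(f\ind_{\O_+})|\le Cr^\beta$, and $u=0$ $\mu_v$-a.e. This gives the lower bound on $I$.

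Let $A=\O_+\cup B$. Then $u_A-u=R_A(\mu_u+f\ind_E)$, and similarly for $v$. By \eqref{diff},
$$\E(A)-\E(\O_+)=\big\langle\mu_v+h\ind_E,\,R_A(\mu_u+f\ind_E)\big\rangle.$$
Now $R_B\mu_u\le R_A\mu_u\le R_D\mu_u=R_D(f\ind_{\O_+})-u\le C$, and the same holds for $v$. Expanding the product gives the upper bound on $I$.

For \eqref{out2}, apply \eqref{crude} to the disjoint union $A\cup(\O_-\setminus\overline B)$. The loss $\E(\O_-)-\E(\O_-\setminus\overline B)$ is estimated by \eqref{diff} and \eqref{cut}.
\end{proof}

\begin{lemma}\label{l:two}
There is $\kappa\in(0,\beta]$, with $\kappa=2$ if $p=\infty$, such that
$$U_+(r)U_-(r)+V_+(r)V_-(r)\le Cr^\kappa.$$
\end{lemma}

\begin{proof}
One of the two phases fills at most half of $B_r$. By \eqref{growth}, the product $T(r)=\sup_{B_r}u_+\,\sup_{B_r}u_-$ satisfies $T(r/2)\le(1-c)T(2r)+Cr^\beta$. Iteration gives the claim for some $\kappa>0$.

If $p=\infty$, then $\Delta u_\pm\ge-1$ and $u_+u_-=0$. For such a pair, the Caffarelli--Jerison--Kenig theorem (\cite{cjk}, and \cite{vcjk} for $H^1$ functions) gives
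$$\fint_{B_r}|\nabla u_+|^2\fint_{B_r}|\nabla u_-|^2\le C\big(1+\|u_+\|^2+\|u_-\|^2\big)^2.$$
Suppose that $\theta=|\O_-\cap B_r|/|B_r|\le1/2$. By the Poincar\'e and Cauchy--Schwarz inequalities,
$$\theta\Big(\fint_{B_r}u_+\Big)^2\le Cr^2\fint_{B_r}|\nabla u_+|^2,\qquad\Big(\fint_{B_r}u_-\Big)^2\le\theta\fint_{B_r}u_-^2\le C\theta r^2\fint_{B_r}|\nabla u_-|^2.$$
Hence $\fint_{B_r}u_+\fint_{B_r}u_-\le Cr^2$, and we conclude by \eqref{mean}.
\end{proof}

\begin{prop}\label{p:prod}
We have $\big|M_u(x,r)M_v(x,r)-u(x)v(x)\big|\le Cr^\kappa$.
\end{prop}

\begin{proof}
Let $P=M_uM_v$. Since $u$ and $v$ are bounded, \eqref{jensen} gives $P(0)\le P(r)+Cr^\beta$ and
$$P(r/2)-P(r/4)\le Cr^{2-d}\big(M_u(r)\mu_v(B_{r/2})+M_v(r)\mu_u(B_{r/2})\big)+Cr^\beta.$$
By Lemma \ref{l:out} and \eqref{cacc}, the right-hand side is at most $CU_-(2r)V_-(2r)+Cr^\beta$. The left-hand side is also at most $U_+(2r)V_+(2r)$. By Lemma \ref{l:two}, the smaller of these two products is at most $Cr^\kappa$. Thus $P(r/2)-P(r/4)\le Cr^\kappa$, and we sum over dyadic radii.
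\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
By Proposition \ref{p:reduced} it suffices to consider a nonempty reduced solution. For fixed $r$, the spherical means of an $H^1$ function depend continuously on the center. By Proposition \ref{p:prod}, the functions $u_+v_+$ and $u_-v_-$ are continuous in $D$. Their sum is $u_\O v_\O$, and $\O_\pm$ agrees q.e.\ with the open set $D\cap\{u_\pm v_\pm>0\}$.
\end{proof}

\section{Comparison of the state and the adjoint state}\label{s:comp}

In Sections \ref{s:comp}--\ref{s:deg} we assume $p=\infty$ and $\Lambda>0$, and we use the open representatives $\O_\pm=D\cap\{u_\pm v_\pm>0\}$. By Proposition \ref{p:prod} and \eqref{mean},
\be\label{upper}
U_\pm(x,r)V_\pm(x,r)\le Cr^2\qquad\hbox{if }x\notin\O_\pm.
\ee

\subsection{Nondegeneracy and density estimates}

\begin{lemma}\label{l:nondeg}
If $x\in\overline{\O_+}$, then $U(x,r)V(x,r)\ge cr^2$.
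\end{lemma}

\begin{proof}
Remove $\O_+\cap\overline B_r$ from $\O$. By \eqref{fine}, \eqref{diff} and \eqref{cut}, for small $r$ and any center,
\be\label{in}
\frac\Lambda2|\O_+\cap B_r|\le\|\nabla(\eta_ru)\|\,\|\nabla(\eta_rv)\|.
\ee
Set $\theta(r)=|\O_+\cap B_r|/|B_r|$ and $Q(r)=U(r)V(r)/r^2$. Then $\theta(r)\le CQ(2r)$ by \eqref{cacc}. By \eqref{mean}, $U(r/2)\le C(\theta(r)U(2r)+r^2)$, and the same holds for $V$. Since $U,V\le Q$, we get
$$Q(r/2)\le C\big(\theta(r)Q(2r)+r^2\big)\le C\big(Q(2r)^2+r^2\big).$$
Suppose that $r_0$ and $Q(x,r)$ are small enough. For every $y\in B_{r/2}(x)$ we have $Q(y,r/2)\le4Q(x,r)$, so $Q$ and $\theta$ at $y$ tend to zero along a sequence of radii. Since $\O_+$ is open, $y\notin\O_+$. Thus $x\notin\overline{\O_+}$.
\end{proof}

Since $U$ and $V$ increase with $r$, it follows that for $x\in\partial\O_+$
\be\label{doubling}
cr^2\le U(r)V(r)\le Cr^2,\qquad U(2r)\le CU(r),\qquad V(2r)\le CV(r).
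\ee

\begin{lemma}\label{l:dens}
There are $\eps_0>0$ and $\alpha\in(0,1)$ with the following property. If $x\in\partial\O_+$, $R\le r_0$ and $U(x,R),V(x,R)\le\eps_0$, then for $0<s\le r\le R$
\be\label{dens}
|B_r\setminus\O_+|\ge cr^d,\qquad U(s)\le C(s/r)^\alpha U(r),\qquad V(s)\le C(s/r)^\alpha V(r).
\ee
\end{lemma}

\begin{proof}
Write $U=U(r)$ and $V=V(r)$. By \eqref{doubling}, $r^2\le C\eps_0\min\{U,V\}$. For small $\eps_0$, \eqref{mean} and \eqref{doubling} give $M_u(r/2),M_u(r/4)\ge cU$, and similarly for $v$. Apply Lemma \ref{l:out} in $B_{r/2}$. By \eqref{cacc} and \eqref{upper}, the term coming from the negative phase is at most $C|\O_-\cap B_r|$. Hence
$$U\mu_v(B_{r/4})+V\mu_u(B_{r/4})\le C|B_r\setminus\O_+|.$$
The product $P=M_uM_v$ satisfies $P(r/4)\ge cr^2$ and $P(\rho r)\le C\rho^2r^2$. For a fixed small $\rho$, independent of $\eps_0$, \eqref{jensen} gives
$$\frac c2r^2\le P(r/4)-P(\rho r)\le C_\rho\,r^{2-d}\big(U\mu_v(B_{r/4})+V\mu_u(B_{r/4})\big)+C\eps_0r^2.$$
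For small $\eps_0$ this proves the density estimate. Then \eqref{growth} gives
$$U(r/4)\le(1-c)U(r)+Cr^2\le(1-c/2)U(r),$$
and we iterate.
\end{proof}

We define the set of {\it degenerate points}
$$Z_+=\big\{x\in D\cap\partial\O_+\ :\ u(x)+v(x)>0\big\},$$
and similarly $Z_-$. The set $Z_+$ has zero capacity, because $u=v=0$ q.e.\ outside $\O_+$. By Lemma \ref{l:dens} we have $\max\{u,v\}\ge\eps_0$ on $Z_+$, locally uniformly. By upper semicontinuity, $Z_+$ is closed in $D$. Moreover $\O_+$ has density one at each point of $Z_+$, since this is a Lebesgue point at which $u+v>0$.

For the rest of this section we fix $x_0\in D\cap\partial\O_+\setminus Z_+$. We consider only points $x\in\partial\O_+$ close to $x_0$ and small radii. Then \eqref{dens} holds uniformly, and by \eqref{doubling}
\be\label{negl}
r^2\le Cr^\alpha\min\{U(x,r),V(x,r)\}.
\ee

\begin{lemma}\label{l:point}
Let $y\in\O_+\cap B_r(x)$ and $d_y=\dist(y,\partial\O_+)$. For some $N>0$,
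\be\label{point}
c\,(d_y/r)^N\le\frac{u(y)}{U(x,r)}\le C(d_y/r)^\alpha,
\ee
and the same holds for $v$. In particular, $\O_+\cap B_r(x)$ contains a ball of radius $cr$.
\end{lemma}

\begin{proof}
Let $\bar y\in\partial\O_+$ be closest to $y$. By Lemma \ref{l:nondeg}, the Harnack inequality and \eqref{doubling},
$$cd_y^2\le U(y,d_y/2)V(y,d_y/2)\le C\big(u(y)+d_y^2\big)V(\bar y,2d_y)\le C\big(u(y)+d_y^2\big)\frac{d_y^2}{U(\bar y,2d_y)}.$$
With \eqref{negl} this gives $cU(\bar y,2d_y)\le u(y)\le U(\bar y,2d_y)$. Now \eqref{point} follows from \eqref{doubling} and \eqref{dens}. For the last claim, choose $y\in B_{r/2}(x)$ with $u(y)\ge U(x,r/2)/2$.
\end{proof}

As a consequence,
\be\label{Zsep}
Z_+\cap\overline{\O_-}=Z_-\cap\overline{\O_+}=\emptyset.
\ee
Indeed, $\O_-$ has density zero on $Z_+$, while it has positive lower density at every point of $D\cap\overline{\O_-}$.

\subsection{A boundary Harnack principle}

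Let $x_k\in\partial\O_+$, $x_k\to x_0$ and $r_k\to0$. By \eqref{doubling}, \eqref{negl}, \eqref{point} and interior estimates, along a subsequence
$$\frac{u(x_k+r_k\,\cdot)}{U(x_k,r_k)}\to a,\qquad\frac{v(x_k+r_k\,\cdot)}{V(x_k,r_k)}\to b\qquad\hbox{locally uniformly in }\R^d.$$
The limits are harmonic in $O=\{a>0\}=\{b>0\}$, and $\sup_{B_1}a=1$. By Lemma \ref{l:point}, the complements and the boundaries of $(\O_+-x_k)/r_k$ converge to those of $O$, locally in the Hausdorff distance. In particular $0\in\partial O$. The estimates \eqref{dens} and \eqref{point} pass to the limit at all boundary points and all scales, and
\be\label{ab}
\sup_{B_R}a\ \sup_{B_R}b\le CR^2\qquad\hbox{for every }R>0.
\ee
Let $\K$ be the family of all such triples $(O,a,b)$. It is invariant under dilations and under translations by boundary points, up to normalizing $a$ and $b$. By a diagonal argument it is compact for the same convergence.

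Recall that a domain is {\it non-tangentially accessible} (NTA) if it has the following two properties. Every ball centered on its boundary contains an interior and an exterior ball of comparable radius. Any two points $y,y'$ of the domain are joined by a Harnack chain whose length is bounded in terms of $|y-y'|/\min\{d_y,d_{y'}\}$.

\begin{lemma}\label{l:nta}
The sets $O$ of the family $\K$ are NTA domains, with uniform constants.
\end{lemma}

\begin{proof}
Suppose that $O$ has two components $O_1,O_2$, and let
$$\Phi_a(R)=\prod_{i=1,2}\frac1{R^2}\int_{O_i\cap B_R}\frac{|\nabla a|^2}{|y|^{d-2}}\,dy.$$
By \cite{acf}, $\Phi_a(R)\le CR^{-4}\sup_{B_{2R}}a^4$ and $R\,\Phi_a'(R)\ge2(\alpha_1+\alpha_2-2)\Phi_a(R)$, where $\alpha_i$ is the characteristic constant of $O_i\cap\partial B_R$. The Friedland--Hayman inequality gives $\alpha_1+\alpha_2\ge2$. It gives $\alpha_1+\alpha_2\ge2+c(\theta)$ when the two sets omit a fraction $\theta>0$ of the sphere (see \cite{acs}). Since $|B_R\setminus O|\ge cR^d$ for all $R$, this happens, for a fixed $\theta$, on a set of radii $R\ge1$ of infinite logarithmic measure. As $\Phi_a(R)>0$ for large $R$, we get $\Phi_a(R)\to\infty$. In the same way $\Phi_b(R)\to\infty$. But $\Phi_a\Phi_b$ is bounded by \eqref{ab}. Hence $O$ is connected.

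Interior balls are given by Lemma \ref{l:point}. They imply $|\partial O|=0$, so the density estimate shows that $B_1\setminus\overline O$ contains a ball. An exterior ball, and a path joining two points of $O$, persist along any sequence of $\K$ converging to $(O,a,b)$. The compactness and invariance of $\K$ therefore give uniform bounds on the exterior radii and on the lengths of the Harnack chains.
\end{proof}

We use the boundary Harnack principle of Jerison and Kenig \cite{jk} (see \cite{kt} for unbounded domains) in the following form. Let $(O,a,b)\in\K$. Let $\psi$ be continuous in $B_{1/2}$, harmonic in $O\cap B_{1/2}$ and zero outside $O$, with $|\psi|\le1$. Then there is $\lambda\in\R$ such that
\be\label{bhp}
|\lambda|\le C,\qquad|\psi(y)-\lambda a(y)|\le C|y|^\vartheta a(y)\quad\hbox{in }B_{1/C},
\ee
where $C$ and $\vartheta>0$ depend only on $d$ and on the NTA constants.

\begin{prop}\label{p:bhp}
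There is $\sigma\in(0,1)$ such that the following holds for $x\in\partial\O_+$ close to $x_0$ and small $R$. Let $\phi\in C(B_R(x))$ vanish outside $\O_+$ and satisfy $|\Delta\phi|\le K$ in $\O_+\cap B_R(x)$. Set $T=\sup|\phi|/U(x,R)+KR^\alpha$. Then there is a number $\lambda_\phi(x)$ with
$$|\lambda_\phi(x)|\le CT,\qquad\sup_{B_r(x)}|\phi-\lambda_\phi(x)u|\le CT(r/R)^\sigma U(x,r)\quad\hbox{for }r\le R.$$
\end{prop}

\begin{proof}
We first prove one step of an iteration. Fix $\rho<1/C$ with $C\rho^\vartheta\le1/4$ in \eqref{bhp}. We claim that there is $\eps_1>0$ with the following property, for $|x-x_0|+r\le\eps_1$. If $\psi$ is continuous and vanishes outside $\O_+$, and if $|\psi|\le U(r)$ and $|\Delta\psi|\le\eps_1U(r)/r^2$ in $\O_+\cap B_r$, then
$$\sup_{B_{\rho r}}|\psi-\lambda u|\le\tfrac12U(\rho r)\qquad\hbox{for some }|\lambda|\le C.$$
Otherwise, take counterexamples with $\eps_1\to0$. The functions $\psi_k(x_k+r_k\,\cdot)/U(x_k,r_k)$ are locally equicontinuous in $B_1$, by interior estimates and by \eqref{growth} and \eqref{dens} applied to $|\psi_k|$. Any limit satisfies \eqref{bhp}, which gives a contradiction.

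Now let $r_k=\rho^kR$ and $\lambda_0=0$. Given $\lambda_k$, set
$$e_k=\frac{\sup_{B_{r_k}}|\phi-\lambda_ku|}{U(r_k)},\qquad\tilde e_k=e_k+\frac{(K+|\lambda_k|)r_k^2}{\eps_1U(r_k)}\le e_k+C\rho^{k\alpha}(T+|\lambda_k|),$$
where we used \eqref{negl}. The claim, applied to $(\phi-\lambda_ku)/\tilde e_k$, gives $\lambda_{k+1}$ with $e_{k+1}\le\tilde e_k/2$ and $|\lambda_{k+1}-\lambda_k|\le C\tilde e_k$. Let $T_k=T+\max_{j\le k}|\lambda_j|$. Then $\tilde e_k\le C\rho^{k\sigma}T_k$ for some $\sigma>0$, and $T_{k+1}\le(1+C\rho^{k\sigma})T_k$. Hence $T_k\le CT$, and $\lambda_\phi(x)=\lim\lambda_k$ has the required properties.
\end{proof}

\begin{cor}\label{c:lip}
Near $x_0$ the functions $u$ and $v$ are Lipschitz, and $U(x,r)$, $V(x,r)$ are comparable to $r$. There is a positive H\"older continuous function $\lambda_+$ on $\partial\O_+$ such that
\be\label{ratio}
|v-\lambda_+(x)u|\le Cr^{1+\sigma}\qquad\hbox{in }B_r(x).
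\ee
\end{cor}

\begin{proof}
Proposition \ref{p:bhp} with $\phi=v$ gives $V\le CU$, and by symmetry $U\le CV$. By \eqref{doubling} both are comparable to $r$, and interior gradient estimates give the Lipschitz bound. The function $\lambda_+=\lambda_v$ is therefore bounded between two positive constants. Comparing the expansions at $x$ and $x'$ in a ball of radius $|x-x'|$ shows that $\lambda_+$, like every $\lambda_\phi$, is $\sigma$-H\"older continuous.
\end{proof}

\section{Regularity of the free boundary}\label{s:reg}

A point of $D\cap\partial\O_+\setminus Z_+$ is called {\it two-phase} if it belongs to $\partial\O_-$, and {\it one-phase} otherwise. By \eqref{Zsep}, Section \ref{s:comp} applies to both phases at a two-phase point. The exponent $\sigma>0$ may decrease from line to line. We set
$$J(w;B)=\int_B|\nabla w|^2\,dx+|\{w\ne0\}\cap B|.$$

\subsection{Reduction to a single function}

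For $x\in D\cap\partial\O_+\setminus Z_+$ we define
$$w^x=\frac1{2\sqrt\Lambda}\Big(\sqrt{\lambda_+(x)}\,u_++\frac{v_+}{\sqrt{\lambda_+(x)}}\Big)-\frac1{2\sqrt\Lambda}\Big(\sqrt{\lambda_-(x)}\,u_-+\frac{v_-}{\sqrt{\lambda_-(x)}}\Big),$$
where $\lambda_-(x)=1$ if $x$ is a one-phase point.

\begin{lemma}\label{l:almost}
For small $r$, and for every $\tilde w$ with $\tilde w-w^x\in H^1_0(B_r(x))$,
$$J(w^x;B_r(x))\le J(\tilde w;B_r(x))+Cr^{d+\sigma}.$$
The estimate is locally uniform on the set of two-phase points.
\end{lemma}

\begin{proof}
By truncation we may assume $|\tilde w|\le Cr$ in $B_r$. At a one-phase point we may also assume $\tilde w\ge0$ in $B_r$, so that the negative phase is unchanged. Let $A_\pm=\{\pm\tilde w>0\}$. For bounded $\phi$ set
$$\DD_\phi(A)=\int\phi R_A\phi=\max_{z\in H^1_0(A)}\int\big(2\phi z-|\nabla z|^2\big).$$
We claim that if $z=R_{\O_+}\phi$ satisfies $|z|\le\theta r$ in $B_{4r}$, with $\theta\ge r$, then
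\be\label{stab}
|\DD_\phi(A_+)-\DD_\phi(\O_+)|+\|\nabla(R_{A_+}\phi-z)\|^2\le C\theta^2r^d.
\ee
Both $A_+$ and $\O_+$ lie between $\O_+\setminus\overline B_r$ and $\O_+\cup B_r$. By orthogonality it suffices to bound the Dirichlet integrals of $z-R_{\O_+\setminus\overline B_r}\phi$ and of $\psi=R_{\O_+\cup B_r}\phi-z$. The first is bounded by \eqref{cut}, which also gives $\|\nabla z\|_{L^2(B_{2r})}\le C\theta r^{d/2}$. For the second, since $(1-\eta_r)\psi\in H^1_0(\O_+)$,
$$\|\nabla\psi\|^2=\int\big(\phi\,\eta_r\psi-\nabla z\cdot\nabla(\eta_r\psi)\big)\le C\theta r^{d/2}\big(\|\nabla\psi\|+r^{-1}\|\psi\|_{L^2(B_{2r})}\big).$$
By \eqref{dens}, $\psi$ vanishes on a fixed fraction of $B_{Lr}$ for a large fixed $L$. The Poincar\'e inequality now gives \eqref{stab}.

Let $\lambda=\lambda_+(x)$ and $\phi_\pm=(\sqrt\lambda f\pm h/\sqrt\lambda)/(2\sqrt\Lambda)$, so that $\E=\Lambda(\DD_{\phi_+}-\DD_{\phi_-})$. We have $R_{\O_+}\phi_+=(w^x)^+$, and $\tilde w^+$ is a competitor in the definition of $\DD_{\phi_+}(A_+)$. By \eqref{ratio}, the estimate \eqref{stab} applies to $\phi_-$ with $\theta=Cr^\sigma$. Therefore
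$$\E(A_+)-\E(\O_+)\ge\Lambda\int_{B_r}\big(|\nabla(w^x)^+|^2-|\nabla\tilde w^+|^2\big)-Cr^{d+\sigma}.$$
The same holds for the negative phase. On the other hand, \eqref{stab} applies to $f$ and $h$ with $\theta=C$. For $A=A_+\cup A_-$, \eqref{fine} then gives
$$\E(A)-\E(\O)\le\Lambda(|A|-|\O|)+Cr^{3d/2}.$$
Combining these inequalities proves the lemma.
\end{proof}

By the usual argument of \cite{ac}, every blow-up limit of $w^x$ at $x$ is a local minimizer of $J$ in $\R^d$. By Corollary \ref{c:lip}, the origin is a free boundary point of the limit, of the same type as $x$.

\subsection{Two-phase points}

We use the following known facts about local minimizers $m$ of $J$.
\begin{enumerate}[(M1)]
\item In the viscosity sense, $|\nabla m^\pm|=1$ at one-phase points, and $|\nabla m^+|=|\nabla m^-|\ge1$ at two-phase points. Every blow-up at a two-phase point is a linear function $\xi\cdot y$ with $|\xi|\ge1$ \cite[Section 2]{dsv}.
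\item Let $\xi=|\xi|e_d$ with $1\le|\xi|\le L$, and suppose $|m-\xi\cdot y|\le\eps\le\bar\eps(d,L)$ in $B_1$. Then in $B_{1/2}$ we have $\{m>0\}=\{y_d>\gamma^+(y')\}$ and $\{m<0\}=\{y_d<\gamma^-(y')\}$, with $\gamma^-\le\gamma^+$. For some $\vartheta>0$, the $C^{1,\vartheta}$ norms of $\gamma^\pm$, and of $m-\xi\cdot y$ on the closure of each phase, are at most $C\eps$.
\end{enumerate}
Statement (M2) is obtained by iterating the flatness decay of \cite[Section 3]{dsv} at the two-phase points, and that of \cite{ds} in the balls containing no such point. We transfer it to almost minimizers by trapping their free boundaries between those of two true minimizers.

\begin{lemma}\label{l:flat}
For every $L\ge1$ there are $\eps_2,\rho\in(0,1)$ and $C$ with the following property. Let $w$ be $L$-Lipschitz in $B_2$, with $0\in\partial\{w>0\}\cap\partial\{w<0\}$. Assume that $\{w^\pm>0\}$ and its complement both have measure at least $s^d/L$ in every ball $B_s(y)\subset B_2$ centered on $\partial\{w^\pm>0\}$. Let $\eps\le\eps_2$ and $|\xi|\ge1$, and assume that
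$$|w-\xi\cdot y|\le\eps\ \hbox{ in }B_2,\qquad|\Delta w|\le\eps^2\ \hbox{ in }\{w\ne0\},\qquad J(w;B_2)\le J(\tilde w;B_2)+\eps^{4d}$$
for every $\tilde w\in w+H^1_0(B_2)$. Then there is $\xi'$ such that
$$|\xi'|\ge1,\qquad|\xi'-\xi|\le C\eps,\qquad|w-\xi'\cdot y|\le\rho\eps/2\quad\hbox{in }B_{2\rho}.$$
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any sequence with $\eps\to0$. We omit the index and assume $\xi=|\xi|e_d$. Let $\delta=\eps^3$. Let $m_1$ and $m_2$ minimize $J(\cdot\,;B_1)$ with boundary data $w+\delta|w|$ and $w-\delta|w|$ respectively.

{\it Step 1. The minimizers are flat.} If $\ell$ is affine with gradient $\xi$ and $z=\ell$ on $\partial B_1$, then
$$J(z;B_1)-J(\ell;B_1)=\int_{\{z\ne0\}}|\nabla z-\xi|^2+(|\xi|^2-1)|\{z=0\}|.$$
As $\int_{B_1}\nabla z=|B_1|\xi$, this is positive unless $z=\ell$. The identity
\be\label{lattice}
J(z_1\vee z_2)+J(z_1\wedge z_2)=J(z_1)+J(z_2)
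\ee
then allows comparison with $\ell$, and gives $|m_i-\xi\cdot y|\le2\eps$ in $B_1$. Let $\gamma_i^\pm$ be the graphs given by (M2). Along a subsequence, the restrictions of $(m_i-\xi\cdot y)/\eps$ to the two phases converge, with their gradients, to functions $\phi_i^\pm$ on $B_{1/2}\cap\{\pm y_d\ge0\}$. These are bounded in $C^{1,\vartheta}$ by a constant depending only on $d$ and $L$, and $|\xi|\gamma_i^\pm/\eps\to-\phi_i^\pm(\cdot\,,0)$.

{\it Step 2. The limits do not depend on $i$.} Extend $m_1$ to $B_2\setminus B_1$ as $w+\delta(2-|y|)|w|$. Then $J(m_1;B_2)\le J(w;B_2)+C\delta$. Let $H$ be the harmonic replacement of $m_1$ in $B_2\cap\{|y_d|>3\eps\}$, where $m_1\ne0$. Testing $w$ with $H$ gives
$$\|\nabla(m_1-H)\|^2\le C\delta+\eps^{4d}=o(\eps^2).$$
Thus any weak limit of the bounded functions $(m_1-w)/\eps$ is harmonic in the two open halves of $B_2$. It vanishes outside $B_1$, so it is zero by unique continuation. The same holds for $m_2$. Hence $\phi_1^\pm=\phi_2^\pm=:\phi^\pm$, and $\psi=(w-\xi\cdot y)/\eps$ converges to $\phi^\pm$ locally uniformly in $B_{1/2}\cap\{\pm y_d>0\}$.

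{\it Step 3. The free boundaries of $w$ are trapped.} In $B_1$ set
$$Q=\frac{m_1^+}{1+\delta}-\frac{m_1^-}{1-\delta},\qquad W=Q\vee w,\qquad a_\pm=\int_{B_1}\big(|\nabla W^\pm|^2-|\nabla Q^\pm|^2\big),$$
and let $b_+=|\{m_1\le0<w\}|$, $b_-=|\{m_1<0\le w\}|$. Note that $Q=w$ on $\partial B_1$. Test $w$ with $Q\wedge w$ and use \eqref{lattice}. Test $m_1$ with $(1+\delta)W^+-(1-\delta)W^-$ and with $m_1^+-(1-\delta)W^-$. We obtain
\begin{gather*}
a_++a_-+b_+-b_-\le\eps^{4d},\\
(1+\delta)^2a_++(1-\delta)^2a_-+b_+-b_-\ge0,\qquad(1-\delta)^2a_-\ge b_-.
\end{gather*}
Therefore
$$(1+\delta)^2\eps^{4d}\ge4\delta a_-+(2\delta+\delta^2)(b_+-b_-)\ge\delta(b_++b_-),$$
so that $b_++b_-\le C\eps^{2d}$. In the same way, the sets $\{w<0\le m_2\}$ and $\{w\le0<m_2\}$ have measure at most $C\eps^{2d}$. By the density assumption, every $y\in\partial\{w^\pm>0\}\cap B_{1/3}$ satisfies
$$\gamma_1^\pm(y')-C\eps^2\le y_d\le\gamma_2^\pm(y')+C\eps^2.$$

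{\it Step 4. Conclusion.} By Steps 2 and 3, $\psi=\phi^\pm(y',0)+o(1)$ on $\partial\{w^\pm>0\}\cap B_{1/3}$. In each phase $|\psi|\le1$ and $|\Delta\psi|\le\eps$. By \eqref{growth} and the density assumption, these boundary values are attained uniformly. Hence, after extending $\phi^\pm$ continuously, $\psi-\phi^\pm\to0$ uniformly on $\overline{\{w^\pm>0\}}\cap B_{1/4}$. In particular $\phi^\pm(0)=0$.

Since $\phi^+\le\phi^-$ on $\{y_d=0\}$, their tangential gradients agree at the origin. By (M1), $|\nabla m_1^+|(0,\gamma_1^+(0))=|\nabla m_1^-|(0,\gamma_1^-(0))$, whether or not these two points coincide. So the normal derivatives of $\phi^\pm$ agree at the origin too. Let
$$\xi'=\nabla m_1^+(0,\gamma_1^+(0))=\xi+\eps\nabla\phi^\pm(0)+o(\eps).$$
Then $|\xi'|\ge1$, and $|w-\xi'\cdot y|\le(C\rho^{1+\vartheta}+o(1))\eps$ on $\overline{\{w\ne0\}}\cap B_{4\rho}$. Every other point of $B_{2\rho}$ lies on a vertical segment on which $w=0$ and whose endpoints belong to this set, so the bound holds there too. We fix $\rho<1/16$ with $C\rho^\vartheta\le1/4$.
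\end{proof}

\subsection{Regular and singular points}

Let $\Reg_+$ be the set of points of $D\cap\partial\O_+\setminus Z_+$ at which some blow-up of $u$ has the form $(\xi\cdot y)^+$. Let $\Sing_+$ be the set of the remaining points of $D\cap\partial\O_+\setminus Z_+$.

\begin{prop}\label{p:reg}
The sets $\Reg_\pm$ and $\Sing_\pm$ satisfy (i) and (ii) of Theorem \ref{t:reg}.
\end{prop}

\begin{proof}
{\it Step 1. Expansion at two-phase points.} Let $x_0$ be a two-phase point. By (M1) and a diagonal argument, some blow-up of $w^{x_0}$ at $x_0$ is linear with slope at least one. In particular $x_0\in\Reg_+$. Hence there is an arbitrarily small $r$ such that $w^x(x+r\,\cdot)/r$ satisfies the hypotheses of Lemma \ref{l:flat} with $\eps=\eps_2$, for all two-phase points $x$ close to $x_0$. Here we use \eqref{dens}, Lemma \ref{l:point}, Corollary \ref{c:lip} and Lemma \ref{l:almost}. Choose $\theta\in[1/2,1)$ with $\rho^\sigma\le\theta^{4d}$, and iterate Lemma \ref{l:flat} at the scales $\rho^kr$ with $\eps=\theta^k\eps_2$. After decreasing $\sigma$, we obtain vectors $\xi_x$ with $|\xi_x|\ge1$ and
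\be\label{expansion}
|w^x(y)-\xi_x\cdot(y-x)|\le C|y-x|^{1+\sigma}.
\ee
Since $\lambda_\pm$ are H\"older continuous, so is $x\mapsto\xi_x$.

{\it Step 2. The boundary condition.} Set $q(x)=|\xi_x|$ at two-phase points and $q(x)=1$ at one-phase points. Then $|\nabla(w^x)^+|=q(x)$ at $x$ in the viscosity sense. This follows from \eqref{expansion} in the first case, and from (M1) applied to a blow-up in the second.

We claim that $q$ is H\"older continuous. Let $y$ be a one-phase point near $x_0$, let $x$ be a closest two-phase point, and let $s=|x-y|$. It suffices to show that $|\xi_x|\le1+Cs^\sigma$. In coordinates $z$ centered at $y$, with $\xi_x$ in the direction $e_d$, we have $|w^x-|\xi_x|z_d|\le Cs^{1+\sigma}$ in $\overline B_s$. Let
$$\varphi(z)=|\xi_x|z_d+Ks^{\sigma-1}\big(dz_d^2-|z'|^2-2dsz_d\big).$$
For $K$ large and fixed and $s$ small, we have $\Delta\varphi>\Delta w^x$ in $\O_+$, and $\varphi<w^x$ on $\partial B_s\cap\{\varphi\ge0\}$. Also $\varphi(0)=w^x(0)=0$. Hence, for some $t\le0$, the function $(\varphi+t)^+$ touches $(w^x)^+$ from below at a point of $\partial\O_+\cap B_s$. This is a one-phase point, where $|\nabla w^x|=1+O(s^\sigma)$ in the viscosity sense by Corollary \ref{c:lip}. The claim follows.

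{\it Step 3. Regularity.} Let now $x_0\in D\cap\partial\O_+\setminus Z_+$ be arbitrary. For small $R$, let $\hat u$ be the harmonic replacement of $u$ in $\O_+\cap B_R(x_0)$. Then $\phi=\hat u-u$ satisfies $|\phi|\le CR^2$. By Proposition \ref{p:bhp}, near $x_0$ the function $\lambda_\phi$ is H\"older continuous and $|\lambda_\phi|\le1/2$. Thus, near $x_0$, $\hat u$ is a viscosity solution of
$$\Delta\hat u=0\quad\hbox{in }\O_+=\{\hat u>0\},\qquad|\nabla\hat u|=(1+\lambda_\phi)\,q\,\sqrt{\Lambda/\lambda_+}\quad\hbox{on }\partial\O_+,$$
with a positive H\"older continuous boundary datum.

De Silva's theorem \cite{ds} states that there is $\bar\eps>0$ with the following property. If such a solution in $B_1$ lies between $(y_d-\bar\eps)^+$ and $(y_d+\bar\eps)^+$, and its datum equals $1$ at the free boundary point $0$ and has H\"older seminorm at most $\bar\eps$, then its free boundary is a $C^{1,\alpha}$ graph in $B_{1/2}$. After rescaling, this applies at every point of $\Reg_+$. By Schauder estimates, $u$ and $v$ are $C^{1,\alpha}$ up to $\Reg_+$. By \eqref{ratio}, $|\nabla u||\nabla v|=\Lambda|\nabla(w^x)^+|^2=\Lambda q^2$ at $x\in\Reg_+$. This proves (i).

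{\it Step 4. The singular set.} Suppose that $\HH^s(\Sing_+)>0$ for some $s\ge0$ with $s>d-d^*$. Blow up $w^x$ at a point $x\in\Sing_+$, along radii on which $\Sing_+$ has positive $\HH^s_\infty$-density. Since $x$ is a one-phase point, the limit $m$ is a nonnegative minimizer of $J$. By De Silva's theorem, the rescaled singular sets can accumulate only at singular points of $m$. Hence the singular set of $m$ has positive $\HH^s_\infty$ measure. But by Weiss' theorem \cite{w} this set is empty if $d<d^*$, and has dimension at most $d-d^*$ otherwise. This proves (ii).
\end{proof}

\section{The degenerate points}\label{s:deg}

We set
$$\Sigma_+=\big\{x\in Z_+\ :\ |B_r(x)\setminus\O_+|>0\ \hbox{ for every }r>0\big\},$$
which is closed in $D$. By symmetry it suffices to study $S=\Sigma_+\cap\{v>0\}$. For $x\in S$ we have $u(x)=0$ and $v(x)\ge\eps_0$. By \eqref{upper}, locally uniformly in $x\in S$,
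\be\label{quad}
0\le u\le Cr^2\qquad\hbox{in }B_r(x).
\ee
We will move the regular boundary so that $u$ becomes negative near $S$. Then $uv<0$ there, and adding a potential increases $\E$. In low codimension this gain exceeds the cost of the motion.

The set $Z_+\cup\Sing_+$ is closed in $D$ and has zero capacity. Let
$$D_0=D\setminus\big(\overline{\O_-}\cup Z_+\cup\Sing_+\big),\qquad\Gamma=D_0\cap\partial\O_+,$$
$$X=\Big\{\xi\in C^\infty_c(D_0;\R^d)\ :\ \int_\O\dive\xi=0\Big\}.$$
Suppose that $S\ne\emptyset$. Then $\Gamma\ne\emptyset$, by \eqref{Zsep} and because a closed set of zero capacity does not disconnect a ball. So we may choose $\xi_0$ in \eqref{psit} with support in $D_0$. For $\xi\in X$, let $u_t,v_t$ be the states of $\Psi_t(\O_+)$. Differentiating the equation of $u_t\circ\Psi_t$ shows that $(u_t\circ\Psi_t-u)/t$ converges weakly in $H^1_0(\O_+)$ to a function $\dot u_\xi$. It is linear in $\xi$, and $\|\nabla\dot u_\xi\|\le C\|\xi\|_{C^1}$.

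In a neighborhood of $S$ we have $\Psi_t=Id$. There $u_t-u$, $v_t-v$ and $\dot u_\xi$ are harmonic in $\O_+$ and vanish q.e.\ outside it. So the positive and negative parts of their linear combinations are subharmonic. It follows that, locally uniformly near $S$,
\be\label{ut}
u_t=u+t\dot u_\xi+o(t),\qquad v_t=v+O(t).
\ee
It also follows that every $x\in S$ is a Lebesgue point of $\dot u_\xi$, and that $\dot u_\xi(x)$ is continuous in $\xi$ for the $C^1$ norm, among fields supported in a given compact set.

\begin{lemma}\label{l:green}
For every $x\in S$ there is $\xi\in X$ with $\dot u_\xi(x)>0$.
\end{lemma}

\begin{proof}
Let $G_r=R_{\O_+}(\ind_{B_r(x)}/|B_r|)$. These functions are nonnegative, and are bounded above by the Green function of a large ball with pole $x$. Along a sequence $r\to0$ they converge to a function $G$, in $L^1$ and locally in $C^1$ on $\O_+\cup\Gamma$. The limit has compact support and is subharmonic in $\R^d\setminus\{x\}$. It is not zero, because $\int Gh=\lim\fint_{B_r}v=v(x)>0$.

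Apply \eqref{first} to $\O_+$, with $h$ replaced by $\ind_{B_r}/|B_r|$. In $\O_+$ the integrand is the divergence of $(\xi\cdot\nabla u)\nabla G_r+(\xi\cdot\nabla G_r)\nabla u-(\nabla u\cdot\nabla G_r)\xi$. Letting $r\to0$, we get
$$\dot u_\xi(x)=\int_\Gamma|\nabla u||\nabla G|\,\xi\cdot n\,d\HH^{d-1}.$$
Suppose that this vanishes for all $\xi\in X$. Then $|\nabla u||\nabla G|$ is constant on $\Gamma$. Since $|\nabla u||\nabla v|=\Lambda$ on $\Gamma$, we have $\nabla G=k\nabla v$ there for a constant $k$. Hence
$$\Delta(G-kv)=kh\ind_{\O_+}\qquad\hbox{in }D_0.$$
Closed sets of zero capacity are removable for locally bounded solutions, so the equation holds in a punctured ball around $x$. As $G-kv$ is bounded below, B\^ocher's theorem shows that it is a multiple of the fundamental solution plus a bounded function. The multiple is zero, because $G-kv=0$ a.e.\ outside $\O_+$ and $x\in\Sigma_+$. Thus $G$ is bounded, and hence subharmonic in all of $\R^d$. By the maximum principle $G=0$, a contradiction.
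\end{proof}

\begin{lemma}\label{l:frost}
Let $\xi\in X$ and $0\le s\le d-2$. Let $\nu$ be a probability measure with compact support in $S\cap\{\dot u_\xi>0\}$, such that $\nu(B_r(y))\le Cr^s$ for all balls. Then $s\le d-4$.
\end{lemma}

\begin{proof}
Let $\nu_r(y)=\nu(B_r(y))/|B_r|$. The growth condition on $\nu$ gives
$$R_D\nu_r\le Cr^{s+2-d}|\log r|.$$
Set $t=-Kr^2$. By \eqref{quad}, \eqref{ut} and dominated convergence,
$$-\int\nu_r\,u_tv_t\ge\Big(K\int\dot u_\xi\,v\,d\nu-C-o(1)\Big)r^2.$$
We fix $K$ so large that this is at least $r^2$ for small $r$. Then $|u_t|\le Cr^2$ on the support of $\nu_r$.

Let $W=\tau\nu_r$ with $\tau>0$, and let $\mu=I_{\Psi_t(\O)}+W\,dx$. The resolvent identity gives
\begin{align*}
\E(\mu)-\E(\Psi_t(\O))&=-\int Wu_tv_t+\int Wv_t\,R_\mu(Wu_t)\\
&\ge\tau r^2\big(1-C\tau r^{s+2-d}|\log r|\big).
\end{align*}
By Proposition \ref{p:reduced} and \eqref{second}, the left-hand side is at most
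$$\E(\O)-\E(\Psi_t(\O))\le Cr^4|\log r|.$$
Choose $\tau=c\,r^{d-2-s}/|\log r|$ with $c$ small. We get $r^{d-s}\le Cr^4|\log r|^2$ for all small $r$, and so $s\le d-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
By Lemma \ref{l:green} and separability, $S$ is a countable union of Borel sets of the form $S\cap\{\dot u_\xi>0\}$. If $d\le3$, each of them is empty, by Lemma \ref{l:frost} applied to a Dirac mass with $s=0$. If $d\ge4$, each has dimension at most $d-4$, by Lemma \ref{l:frost} and Frostman's lemma. So the same holds for $\Sigma_\pm$.

If $x\in Z_+\setminus\Sigma_+$, then $|B\setminus\O_+|=0$ for some ball $B$ centered at $x$. By \eqref{dens}, $B\setminus\O_+\subset Z_+\setminus\Sigma_+$. Hence $\O_\pm\cup(Z_\pm\setminus\Sigma_\pm)$ are disjoint open sets, and they differ from $\O_\pm$ by sets of zero capacity. These are the representatives of the statement, and their boundaries in $D$ are $\Reg_\pm\cup\Sing_\pm\cup\Sigma_\pm$. Claims (i)--(iii) now follow from Proposition \ref{p:reg}, Corollary \ref{c:lip} and interior estimates.

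Finally, $\Sing_+\cup\Sigma_+$ is $\HH^{d-1}$-negligible, and $\mu_u=|\nabla u|\,\HH^{d-1}$ on $\Reg_+$. By (i),
$$\Lambda\,\HH^{d-1}(\Reg_+)^2\le\mu_u(\R^d)\,\mu_v(\R^d)\le\int_{\O_+}|f|\int_{\O_+}|g|.$$
The same holds for $\O_-$, and (iv) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Data of constant sign and examples}\label{s:ex}

When the data have constant signs, there are no degenerate points in any dimension. For a constant volume weight, this removes from the $C^{1,\alpha}$ theorem of \cite{bmmtv} both the comparability and the smoothness of the data.

\begin{prop}\label{p:sign}
Let $f,g\in L^\infty(D)$ with $f\ge0\ge g$, and let $\O$ be a nonempty reduced solution. Then $\Lambda>0$, and $\O_-$ and $Z_+$ are empty.
\end{prop}

\begin{proof}
By the maximum principle $\O=\O_+$. Suppose that $\Lambda=0$, and choose $x\in D\cap\partial\O$ with an interior tangent ball. By Hopf's lemma $M_u(r),M_v(r)\ge cr$. By \eqref{fine} and \eqref{cut}, $\E(\O\cup B_r)-\E(\O)\le o(r^d)$. Then \eqref{out1} gives $\mu_u(B_r)+\mu_v(B_r)=o(r^{d-1})$. One of the states, say $u$, vanishes at $x$. So \eqref{jensen} gives $M_u(r)=o(r)$, a contradiction. Thus $\Lambda>0$.

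Suppose now that $x\in Z_+$ and $v(x)>0=u(x)$, so that $U(r)\le Cr^2$. By \eqref{RB}, $R_{B_r}\mu_u\le Cr^2$. By \eqref{jensen}, $\mu_v(B_r)=o(r^{d-2})$. Hence $I=o(r^d)$ in Lemma \ref{l:out}. Exchanging $u$ and $v$ in \eqref{out1}, we get $\mu_u(B_r)=o(r^d)$. Since $f\ge0$, \eqref{jensen} gives $M_u(r)=o(r^2)$. Then $\|\nabla(\eta_ru)\|^2\le C\int_{B_{2r}}u=o(r^{d+2})$ by \eqref{cut}. Now \eqref{in} and \eqref{cacc} give $|\O\cap B_r|=o(r^d)$. This is impossible, because $\O$ has density one at $x$.
\end{proof}

Our examples use the link with the obstacle problem found in \cite{bv}. Let $\psi\in H^1_0(D)$ be nonnegative, with $\Delta\psi\in L^2(D)$ and $|\{\psi>0\}|=1$. Take $f=1$ and $g=\Delta\psi$. Then $v_A$ is the projection of $\psi$ on $H^1_0(A)$, and $v_A\le\psi$ by the maximum principle. Since $\E(A)=\int v_A$, a set $A\in\A$ is optimal if and only if $\psi\in H^1_0(A)$. Hence $\{\psi>0\}$ is a solution, and every solution agrees with it almost everywhere.

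\begin{exam}\label{ex:any}
Let $\omega\Subset D$ be any open set with $|\omega|=1$. There is a nonnegative $\psi\in C^\infty_c(D)$ with $\{\psi>0\}=\omega$. Thus $\omega$ is a reduced solution for smooth data, and it is the only solution up to negligible sets. So the hypothesis $\Lambda>0$ cannot be removed from Theorem \ref{t:reg}.
\end{exam}

\begin{exam}\label{ex:sharp}
Let $d\ge4$ and let $(x_j)$ be dense in $D$. Points have zero $W^{2,d/2}$-capacity. So there are nonnegative $\phi_j\in C^\infty_c(\R^d)$, with $\phi_j\ge1$ near $x_j$, such that $\phi=\sum_j\phi_j$ belongs to $W^{2,d/2}(\R^d)$ and $|D\cap\{\phi<1\}|>1$. Choose a nonnegative $\psi_0\in C^\infty_c(D)$ with $|\{\psi_0>0\}\cap\{\phi<1\}|=1$. Let $\chi$ be a smooth function, positive on $[0,1)$ and zero on $[1,\infty)$, and set $\psi=\psi_0\,\chi(\phi)$. Since $W^{2,d/2}\subset W^{1,d}$, we have $g=\Delta\psi\in L^{d/2}(D)\subset L^2(D)$. The function $\psi$ vanishes on a dense open set, so no open set agrees a.e.\ with $\{\psi>0\}$. Thus \eqref{minpb} has no open solution, and the condition $p>d/2$ in Theorem \ref{t:open} is sharp.
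\end{exam}

\end{document}
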